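\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
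\DeclareMathOperator{\Tr}{Tr}

\title{An integral theta correspondence for type I and type II dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,H)$ be a reductive dual pair over a $p$-adic field $F$. For $(\GL_n(F),\GL_m(F))$ with $m\le n$, Moss and Trias showed that the relations between the two integral Bernstein centers on the Weil representation are given by a ring homomorphism $\theta^\#:\Z(G)\to\Z(H)$. We extend their theorem to every type I pair for which it is true over $\C$, inverting no prime other than $p$. We characterize these pairs by a condition on distinguished nilpotent orbits, which holds as soon as the dimensions of the underlying spaces satisfy $n\ge m+1+2\sqrt{m+1}$. The main step is that the Hecke algebra of $H$ acts faithfully on the Weil representation over every coefficient ring. For type II pairs over any division algebra with $m<n$, and for type I pairs in the stable range, we prove a double centralizer theorem over arbitrary coefficient rings. Finally we show that $\theta^\#$ is not always surjective in type I. The example, which comes from $\theta_{10}$, disproves a conjectural bijection between characters of the two centers.
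\end{abstract}

\maketitle

\section{Introduction}

The local theta correspondence matches representations of the two members of a reductive dual pair $(G,H)$ by means of the Weil representation $\omega$. For irreducible complex representations the matching is one-to-one. This fails modulo a prime $\ell\ne p$ in general. What still makes sense over any coefficient ring is the action of the two Bernstein centers on $\omega$. A relation between these actions over a ring of integers describes how theta lifting interacts with congruences.

Let $F$ be a non-archimedean local field with ring of integers $\oo$, uniformizer $\varpi$, and residue field of order $q$ and characteristic $p$. For a commutative ring $R$, let $\Z_R(G)$ be the center of the category of smooth $R[G]$-modules. For type I pairs we always mean genuine modules for the metaplectic cover. We call an $R$-algebra homomorphism $\theta_R^\#:\Z_R(G)\to\Z_R(H)$ a \emph{theta homomorphism} if the elements $z\otimes1-1\otimes\theta_R^\#(z)$ generate the kernel of
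$$\Z_R(G)\otimes_R\Z_R(H)\longrightarrow\End_R(\omega_R).$$
Equivalently, $z$ and $\theta_R^\#(z)$ act in the same way on $\omega_R$, and $\Z_R(H)$ acts faithfully. Theta homomorphisms are therefore unique and compatible with change of rings.

Moss and Trias \cite[Th.~1.1, 1.3, 1.5]{MT} constructed a theta homomorphism for $(\GL_n(F),\GL_m(F))$, $m\le n$, over every $\ZZ[1/p]$-algebra, and proved that it is surjective. In \cite[\S1.4]{MT} they ask about division algebras, and about integrality for type I pairs. Over $\C$, the type I correspondence was described by Rallis \cite{Ral} on Satake parameters and by Kudla \cite{Kud} on supercuspidal supports. With other coefficients, the positive results we know of assume that $\ell$ is banal or large. Trias treats congruences of cuspidal representations in \cite{Tri3}, and proves Howe duality for non-quaternionic pairs and almost all $\ell$ in \cite{Tri2}. Droschl \cite{Dro2} obtains Howe duality for strongly banal $\ell$. In type II he has also computed the multiplicities for $(\GL_n(F),\GL_m(F))$ at all $\ell\ne p$ \cite{Dro1}.

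\subsection{Integrality for type I pairs}
Whenever the pair is of type I, we assume that $F$ has characteristic zero; $p=2$ is allowed. Let $D$ be $F$, a quadratic extension of $F$, or the quaternion division algebra, with its usual involution. Let $V$ be an $\epsilon$-hermitian space over $D$ of dimension $n\ge1$, and let $W$ be a $(-\epsilon)$-hermitian space of dimension $m\ge1$. Put $G=\Un(V)$ and $H=\Un(W)$. The Weil representation is defined over $\A=\ZZ[1/p,\mu_{p^\infty}]\subset\C$ by \cite{Tri1}.

Let $\h$ be the Lie algebra of $H$. The moment map is
$$\mu:\WW=\Hom_D(W,V)\to\h,\qquad\mu(x)=x^*x.$$
Let $\h^\circ$ be the image under $\mu$ of the set of injective maps. A nilpotent element of $\h$ is \emph{distinguished} if its centralizer in $H$ contains no non-trivial $F$-split torus.

\begin{thm}\label{main}
For a type I pair the following are equivalent.
\begin{enumerate}
\item[(a)] Every distinguished nilpotent element of $\h$ lies in $\h^\circ$.
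\item[(b)] For every $\A$-algebra $R$, the Hecke algebra $\HH_R$ of $H$ acts faithfully on $\omega_R$.
\item[(c)] A theta homomorphism exists over every flat $\A$-algebra, in particular over $\A$.
\item[(d)] A theta homomorphism exists over $\C$.
\end{enumerate}
They hold if $n\ge m+1+2\sqrt{m+1}$. They also hold in the stable range, that is, when $V$ has Witt index at least $m$.
\end{thm}

Metaplectic and quaternionic pairs are included, and there is no banality hypothesis. The stable range requires $n\ge2m$, so for large $m$ it is a small part of the range covered.

The proof avoids any description of the integral centers. Given an integral $z\in\Z(G)$, Kudla's theorem provides a complex $z'\in\Z(H)$ acting in the same way. A denominator of $z'$ would give a Hecke operator with torsion coefficients that annihilates $\omega$. We show that such an operator has zero Whittaker integrals along all nilpotent elements of $\h^\circ$. We also show that every non-zero compactly supported function has a translate with a non-zero Whittaker integral along a distinguished element.

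When (a) fails, the first half of this argument still applies. Let $\Gamma_\varphi^R$ be the generalized Gelfand--Graev representation attached to a nilpotent $\varphi\in\h$, as defined in \S\ref{sec:whit}.

\begin{thm}\label{GG}
Let $(G,H)$ be any type I pair, $R$ a flat $\A$-algebra, and $R'=R\otimes_\A\C$. For each $z\in\Z_R(G)$ there is $z'\in\Z_{R'}(H)$ with the same action on $\omega_{R'}$. If $\varphi\in\h^\circ$ is nilpotent, the action of $z'$ on $\Gamma_\varphi^{R'}$ depends only on $z$ and preserves $\Gamma_\varphi^R$. This defines a homomorphism from $\Z_R(G)$ to the center of $\End_H(\Gamma_\varphi^R)$.
\end{thm}

For instance, if $H=\Sp_m(F)$ and $G$ is a quasi-split orthogonal group with $n=m+2$, one can take $\varphi$ regular. The target is then the ring that appears in the local Langlands correspondence in families \cite{DHKM2}.

\subsection{Division algebras and arbitrary coefficients}
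A type II pair is $(G,H)=(\GL_n(D),\GL_m(D))$, where $D$ is a finite-dimensional division algebra over $F$ and $F$ has any characteristic. It acts by translation on $\omega_R=C_c^\infty(M_{n,m}(D),R)$, for any $\ZZ[1/p]$-algebra $R$. Below, $K$ is an open pro-$p$ subgroup of $H$, lifted to the cover in type I, and $e_K\in\HH_R$ is its idempotent.

\begin{thm}\label{commutant}
Let $(G,H)$ be of type II with $m<n$, or of type I in the stable range. For every coefficient ring $R$ and every $K$, the natural maps
$$e_K\HH_Re_K\to\End_G(\omega_R^K)\qquad\text{and}\qquad\Z_R(H)\to\End_{G\times H}(\omega_R)$$
are isomorphisms. A theta homomorphism exists over every $R$ for these pairs, and also for type II pairs with $m=n$.
\end{thm}

This strengthens the existence theorem of \cite{MT} even for $D=F$, because it accounts for all endomorphisms of $\omega_R$. The proof uses neither second adjointness nor a base change theorem for the center.

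\subsection{Finiteness, and failure of surjectivity}
The finiteness theorem of \cite{MT} carries over.

\begin{thm}\label{finite}
Let $R$ be a noetherian $\ZZ_\ell$-algebra, $\ell\ne p$, for which $\theta_R^\#$ is given by Theorem~\ref{main} or~\ref{commutant}. In type I, assume that the cover of $G$ has a smooth genuine character with values in $R^\times$. Then $\Z_R(H)e_K$ is a finitely generated $\Z_R(G)$-module for every $K$.
\end{thm}

The surjectivity theorem does not carry over, even in the stable range.

\begin{thm}\label{counter}
Let $p$ be odd and let $\ell$ be an odd prime dividing $q^2+1$. Let $G=\Sp_4(F)$, and let $H$ be the orthogonal group of the norm form of the unramified quadratic extension of $F$. The representations $1$ and $\det$ of $H$ define distinct characters of $\Z_{\overline{\mathbb F}_\ell}(H)$ whose composites with $\theta^\#_{\overline{\mathbb F}_\ell}$ are equal. Consequently $\theta_R^\#$ is not surjective for any $\A$-algebra $R$ that maps to $\overline{\mathbb F}_\ell$.
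\end{thm}

Such an $\ell$ exists for every odd $q$. In the introduction of \cite{Tri1}, Trias conjectures a ``bijection principle'': the characters of the two centers that occur in $\omega_R$ should correspond bijectively. It holds for $(\GL_n(F),\GL_m(F))$ over algebraically closed fields by \cite{MT}. Theorem~\ref{counter} shows that it fails in type I.

\subsection{Further directions}
Three questions are left open. For pairs that satisfy (a) but lie outside the stable range, and for non-flat $R$, we control only those elements of $\Z_R(G)$ that come from a flat ring. We do not know whether $\theta_R^\#$ is surjective for type II pairs with $D$ non-commutative. Finally, Theorem~\ref{finite} leaves out metaplectic $G$, because it relies on \cite{DHKM}.

\section{The annihilator of the Weil representation}\label{sec:ann}

In this section the pair is of type I. We show that condition (a) of Theorem~\ref{main} is equivalent to the faithfulness of the Hecke algebra on $\omega$.

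\subsection{Notation}
Write $\tr$ for the trace of an $F$-linear endomorphism. The space $\WW$ carries the symplectic form $\langle x,y\rangle=\tr(x^*y)$ and the action $(g,h)\cdot x=gxh^{-1}$. Let $\tG$ and $\tH$ be the preimages of $G$ and $H$ in the metaplectic double cover of $\Sp(\WW)$.

Fix a non-trivial smooth character $\psi:F\to\A^\times$. The $\A$-valued functions in a Schr\"odinger model form a module $\omega_\A$ for the metaplectic group, independent of the polarization \cite{Tri1}. We put $\omega_E=\omega_\A\otimes E$ for any $\A$-module $E$. The Heisenberg operators $\rho(x)$, $x\in\WW$, are normalized by
$$\rho(x)\rho(y)=\psi(\langle x,y\rangle)\rho(x+y),\qquad\omega(g)\rho(x)\omega(g)^{-1}=\rho(g\cdot x).$$
For $h\in\tH$ it follows that
\begin{equation}\label{conj}
\rho(-x)\,\omega(h)\,\rho(x)=\psi\big(\tr(h\mu(x))\big)\,\rho(xh^{-1}-x)\,\omega(h).
\end{equation}

Call an $\oo$-lattice $L\subset\WW$ \emph{small} if $\psi(\langle L,L\rangle)=1$, and put $L^\perp=\{x:\psi(2\langle L,x\rangle)=1\}$. Then $\rho$ restricts to a representation of $L$, and
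\begin{equation}\label{decomp}
\omega_\A=\bigoplus_{x\in\WW/L^\perp}\rho(x)\,\omega_\A^L,
\end{equation}
where $l\in L$ acts on the summand indexed by $x$ by $\psi(2\langle l,x\rangle)$. The $\A$-module $\omega_\A^L$ is finitely generated and projective of rank $r_L=[L^\perp:L]^{1/2}$, a power of $p$. The projector $P_L$ onto it satisfies
\begin{equation}\label{trace}
\Tr(\rho(x)P_L)=r_L\,1_L(x).
\end{equation}
Indeed, $P_L\rho(x)P_L=0$ for $x\notin L^\perp$. For $x\in L^\perp\setminus L$, conjugation by a suitable $\rho(y)$ with $y\in L^\perp$ multiplies $\rho(x)P_L$ by a scalar different from $1$.

If $y\in\h$ is nilpotent or close to $0$, we write $\exp y\in\tH$ for the square of either lift of $\exp(y/2)$. This map commutes with conjugation. It gives the usual splittings of the cover over unipotent subgroups and over deep congruence subgroups. All Haar measures give volume a power of $p$ to open pro-$p$ subgroups.

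Let $\HH_E=\HH_\A\otimes E$ be the space of genuine, locally constant, compactly supported functions $\tH\to E$. An element $f\in\HH_E$ defines a map $\omega(f)=\int_Hf(h)\omega(h)\,dh$ from $\omega_\A$ to $\omega_E$. We study
$$I_E=\{f\in\HH_E:\omega(f)=0\},$$
which is stable under left and right translation. For an algebra $R$, recall that $\Z_R(H)$ is the inverse limit of the centers of the rings $e_K\HH_Re_K$ \cite[\S1]{BD}.

\subsection{The image of the moment map}
For $\varphi\in\h$, the form $(w,\varphi w')_W$ is $\epsilon$-hermitian. It induces a non-degenerate form on $V_\varphi=W/\ker\varphi$. The equation $\mu(x)=\varphi$ says that $x$ pulls back the form of $V$ to this form. We write $\Hyp$ for a hyperbolic plane.

\begin{lemma}\label{witt}
If $V\oplus(-V_\varphi)$ has Witt index at least $m$, then $\varphi\in\h^\circ$. In particular $\h^\circ=\h$ in the stable range.
\end{lemma}

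\begin{proof}
Let $b=\dim\ker\varphi$. Since $\Hyp^m\simeq V_\varphi\oplus(-V_\varphi)\oplus\Hyp^b$, Witt cancellation shows that $V$ contains $V_\varphi\oplus\Hyp^b$. The space $W$, with the form defined by $\varphi$, embeds in the latter.
\end{proof}

Let $d$ be the largest dimension of an anisotropic $\epsilon$-hermitian space. Then $0\le d\le4$, and the corresponding number for $-\epsilon$ is $4-d$.

\begin{lemma}\label{numerics}
Condition \textup{(a)} holds if $n\ge m+1+2\sqrt{m+1}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be distinguished. The reductive part of its centralizer is $\prod_j\Un(M_j)$, where $M_j$ is the multiplicity space of the Jordan blocks of size $j$. This space is $(-\epsilon)$-hermitian for odd $j$ and $\epsilon$-hermitian for even $j$. It is anisotropic, so its dimension is at most $4-d$ or $d$ respectively.

Let $b_j$ be the number of blocks of size at least $j$, and put $b=b_1$. Then $m=\sum b_j$, with $b_{2i+1}\ge b-4i$ and $b_{2i+2}\ge b+d-4-4i$. For $t\ge-4$ we have $\sum_{i\ge0}\max(t-4i,0)\ge t(t+4)/8$, by convexity and equality at multiples of $4$. Hence
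$$8m\ge b(b+4)+(b+d-4)(b+d)\ge2(b+d/2)^2-8.$$
So $b+d/2\le2\sqrt{m+1}$. The space $V\oplus(-V_\varphi)$ therefore has dimension
$$n+m-b\ge2m+1+d/2>2(m-1)+d.$$
Its Witt index is at least $m$, and Lemma~\ref{witt} applies.
\end{proof}

\subsection{Whittaker integrals and faithfulness}\label{sec:whit}
Let $\varphi\in\h$ be nilpotent, and choose an $\mathfrak{sl}_2$-triple $(\varphi^+,s,\varphi)$ with $[s,\varphi]=-2\varphi$. For $\varphi=0$ the triple is zero. The eigenvalues of $s$ grade $W$, $\End_D(W)$ and $\h$. Put
$$N_\varphi=\exp(\h_{\ge2}),\qquad\psi_\varphi(\exp y)=\psi(\tr(\varphi y)).$$
Then $\psi_\varphi$ is a character, and $\psi_\varphi(u)=\psi(\tr(\varphi u))$ for degree reasons. Let $\Gamma_\varphi^E$ be the genuine compact induction of $\psi_\varphi$ with coefficients in $E$. It is the space of functions
$$[f]:h\mapsto\int_{N_\varphi}f(hu)\psi_\varphi(u)\,du,\qquad f\in\HH_E,$$
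with $\tH$ acting by left translation.

Over $\C$, Gomez and Zhu \cite{GZ} showed that generalized Whittaker models transfer along the moment map. We need a weaker statement, but with arbitrary coefficients. Its proof approximates $N_\varphi$ by compact open subgroups, a device due to Rodier and to M\oe glin--Waldspurger \cite{MW}.

\begin{prop}\label{vanish}
If $\varphi\in\h^\circ$ is nilpotent and $f\in I_E$, then $[f]=0$ in $\Gamma^E_\varphi$.
\end{prop}

\begin{proof}
By translation it is enough to prove $[f](1)=0$. Choose an injective $x$ with $\mu(x)=\varphi$. Let $\Lambda\subset\End_D(W)$ be the order stabilizing a graded $\oo$-lattice in $W$. Then $\Lambda$ and $\mathfrak l=\Lambda\cap\h$ are graded. For large $i$, the group $K_i=H\cap(1+\varpi^i\Lambda)$ lifts to $\tH$ and satisfies
\begin{equation}\label{Ki}
K_i=\exp(\varpi^i\mathfrak l)=\exp(\varpi^i\mathfrak l_{\ge2})\exp(\varpi^i\mathfrak l_{\le1}).
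\end{equation}
As $x$ is injective, there is a lattice $L_0\subset\WW$ with $\{a\in\End_D(W):xa\in L_0\}=\Lambda$. Fix $c\ge1$ so large that \eqref{Ki} holds for $i\ge c$, the function $f$ is right $K_c$-invariant, the lattice $L=\varpi^cL_0$ is small, and $\psi(\varpi^c\tr(\varphi\Lambda))=1$.

For $k\ge0$ put $x_k=\varpi^{-k}x$ and $P_k=\rho(x_k)P_L\rho(-x_k)$. Consider the genuine function
$$\gamma_k(h)=r_L^{-1}\Tr(P_k\,\omega(h)\,P_k).$$
The image of $P_k$ is finitely generated and projective, so $\gamma_k$ is a finite sum of matrix coefficients of $\omega_\A$. Hence $\int_Hf'\gamma_k=0$ for all $f'\in I_E$.

We compute $\gamma_k$ for large $k$. Suppose $\gamma_k(h)\ne0$. Comparing characters of $L\cap h\cdot L$ gives $x_k-h\cdot x_k\in L^\perp+h\cdot L^\perp$. Thus
$$(x+\varpi^kl)h^{-1}=x+\varpi^kl'\qquad\text{for some }l,l'\in L^\perp.$$
Composing with a left inverse of $x$ shows that the image of $h$ in $H$ tends to $1$ as $k\to\infty$, uniformly. So for large $k$, up to the kernel of the cover, $\gamma_k$ is supported in a subgroup $K_i$ that acts trivially on $\omega_\A^L$. On this subgroup, \eqref{conj} and \eqref{trace} give
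$$\gamma_k(h)=\psi(\varpi^{-2k}\tr(\varphi h))\,1_L\big(x_k(h^{-1}-1)\big)=\psi(\varpi^{-2k}\tr(\varphi h))\,1_{K_{k+c}}(h).$$
This is a character of $K_{k+c}$, because $\tr\varphi=0$ and $\psi(\varpi^{2c}\tr(\varphi\Lambda))=1$.

Let $a\in H$ act by $\varpi^{-kj}$ on the degree $j$ part of $W$, and put $K'=aK_{k+c}a^{-1}$. Since $a\varphi a^{-1}=\varpi^{2k}\varphi$, conjugation turns $\gamma_k$ into the character $\chi(h)=\psi(\tr(\varphi h))$ of $K'$. As $I_E$ is stable under conjugation, $\int_{K'}f\chi=0$.

Conjugation by $a$ sends $\varpi^{k+c}\mathfrak l_j$ to $\varpi^{c+k(1-j)}\mathfrak l_j$. So \eqref{Ki} gives $K'=(K'\cap N_\varphi)(K'\cap K_c)$, and for large $k$ the group $K'\cap N_\varphi$ contains any given compact subset of $N_\varphi$. Both $f$ and $\chi$ are right invariant under $K'\cap K_c$. For large $k$, the integral $\int_{K'}f\chi$ is therefore a power of $p$ times $[f](1)$.
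\end{proof}

\begin{thm}\label{faithful}
If condition \textup{(a)} holds, then $I_E=0$ for every $\A$-module $E$.
\end{thm}

\begin{proof}
Unless $W$ is a hyperbolic quadratic plane, this follows from Propositions~\ref{vanish} and~\ref{app}.

In the remaining case $\omega_\A=C_c^\infty(V,\A)$. Up to units, $\mathrm{SO}(W)=F^\times$ acts by dilations and a reflection acts by the symplectic Fourier transform. Thus
$$(\omega(f)\phi)(v)=\int_Ff_1(t)\phi(tv)\,dt+\int_V\widehat{f_2}\big((v,u)_V\big)\phi(u)\,du,$$
where $f_1,f_2\in C_c^\infty(F^\times,E)$ are, up to unit-valued factors, the restrictions of $f$ to the two components of $H$. Suppose $\omega(f)=0$. Taking $v\ne0$ and $\phi$ supported off the line $Fv$, we find that $\widehat{f_2}$ vanishes on $F^\times$. Hence $f_2=0$, and then $f_1=0$.
\end{proof}

\subsection{The converse}
Here the coefficients are complex, and we write $\omega_{V,W}$ for the Weil representation. An orthogonal sum in either variable corresponds to a tensor product of Weil representations, and to the Baer sum of the covers. Along a Witt tower we identify genuine representations of the fixed member by the usual character twist.

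Let $V^\circ$ be the anisotropic $\epsilon$-hermitian space of dimension $d$. Every anisotropic $\epsilon$-hermitian space embeds in it. We use one case of the conservation relation of Sun and Zhu \cite{SZ}: \emph{if $r<m$, some genuine character of $\tH$ is not a quotient of $\omega_{V^\circ\oplus\Hyp^r,W}$.} This is the case of the trivial representation, which occurs in dimension $0$ in one tower and hence first occurs in dimension $2m+d$ in the other.

\begin{prop}\label{converse}
If condition \textup{(a)} fails, then $I_\C\ne0$.
\end{prop}

\begin{proof}
We use induction on $m$, treating all types of forms and all $\psi$ together, and allowing $V=0$. Let $\varphi\notin\h^\circ$ be distinguished.

\emph{Step 1. There is a linear form $\lambda\ne0$ on $\omega_{V_\varphi,W}$ such that $h\mapsto\lambda(hv)$ has compact support on $\tH$ for every $v$.}

This is clear if $W$ is anisotropic. Otherwise write $W=W_0\oplus\Hyp$, and note that $0<\dim V_\varphi<m$. Let $G_1=\Un(V_\varphi)$, let $j:V_\varphi\to W$ be the injection induced by $\varphi$, and put $\varphi_1=j^*j$. The map $-j^*$ is the projection $W\to V_\varphi$. So $\varphi=-jj^*$, and $\varphi_1$ is nilpotent.

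If $g\in G_1$ centralizes $\varphi_1$, Witt's theorem gives $h\in H$ with $hj=jg$, and this $h$ centralizes $\varphi$. So the centralizer of $\varphi$ maps onto that of $\varphi_1$, and $\varphi_1$ is distinguished.

Suppose that $\varphi_1=y^*y$ for an injective $y:V_\varphi\to W_0$. By Witt's theorem $j\in Hy$, so the image of $\varphi$ is orthogonal to a hyperbolic plane. That plane lies in $\ker\varphi$ and yields a split torus centralizing $\varphi$, which is impossible. Thus (a) fails for $(\Un(W_0),G_1)$.

By induction, some non-zero element $f$ of the Hecke algebra of $G_1$ annihilates $\omega_{V_\varphi,W_0}$. By Theorem~\ref{faithful} in the stable range, there is a least $i\ge0$ such that $f$ does not annihilate $\omega'=\omega_{V_\varphi,W'}$, where $W'=W\oplus\Hyp^i$. Choose $v\ne0$ in $f\omega'$.

The Cartan decomposition gives $\Un(W')=CA^+C$ with $C$ compact. Here $A^+$ consists of the elements $(t_1,\dots,t_r)$ of a maximal split torus with $|t_1|\ge\dots\ge|t_r|\ge1$. The mixed model for the first hyperbolic plane is
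$$\omega'=C_c^\infty(V_\varphi,\ \omega_{V_\varphi,W_0\oplus\Hyp^i}).$$
In it, an element of $A^+$ dilates supports by $t_1$, and evaluation at $0$ is equivariant for the cover of $G_1$. The translates of $v$ by lifts of $C$ are finite in number and lie in $f\omega'$. By minimality of $i$ they vanish at $0$.

Let $(\ ,\ )$ be the invariant inner product and let $u\in\omega'$. For $c_1,c_2\in C$ and $a\in A^+$ with $|t_1|$ large, the functions $ac_2v$ and $c_1^{-1}u$ have disjoint supports. So $h\mapsto(hu,v)$ is compactly supported on the cover of $\Un(W')$. Finally write $\omega'=\omega_{V_\varphi,W}\otimes\omega_{V_\varphi,\Hyp^i}$ and take $\lambda=(\,\cdot\otimes u',v)$ for a suitable $u'$.

\emph{Step 2.} Step 1 for $\psi^{-1}$ gives such a form $\lambda_1$ on $\omega_{-V_\varphi,W}$. By Lemma~\ref{witt}, the space $V\oplus(-V_\varphi)$ has Witt index $r<m$. So there is a space $V_2$ with
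$$V\oplus(-V_\varphi)\oplus V_2\simeq V^\circ\oplus\Hyp^r.$$
Let $\chi$ be a genuine character that is not a quotient of $\omega_{V^\circ\oplus\Hyp^r,W}$. Fix a linear form $\lambda_2\ne0$ on $\omega_{V_2,W}$. For any linear form $\lambda_0$ on $\omega_{V,W}$, the map
$$v\mapsto\int_H\chi(h)^{-1}(\lambda_0\otimes\lambda_1\otimes\lambda_2)(hv)\,dh$$
is well defined and $\chi$-equivariant, hence zero. This says that the functions $h\mapsto\chi(h)^{-1}\lambda_1(hv_1)\lambda_2(hv_2)$ lie in $I_\C$. They are not all zero.
\end{proof}

\section{Action of the Bernstein center for type I pairs}

In this section we prove Theorems~\ref{main} and~\ref{GG}. We first work over $\C$, and then descend using Section~\ref{sec:ann}.

\subsection{Complex coefficients}
We use Bernstein's theory \cite{BD} in its standard form for double covers and full orthogonal groups, where parabolic subgroups are stabilizers of isotropic flags. Thus $\Z_\C(H)=\prod_{\mathfrak s}\C[\mathfrak s]$, where $\mathfrak s$ runs over the components of the variety of supercuspidal supports. Parabolic induction from a general point of $\mathfrak s$ is irreducible. Each block is the module category of a $\C$-algebra, so $\Z_{R'}(H)=\prod_{\mathfrak s}\C[\mathfrak s]\otimes R'$ for any $\C$-algebra $R'$.

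A supercuspidal support has the form $[\tau_1,\dots,\tau_r;\sigma]$. The $\tau_i$ are supercuspidal representations of general linear groups over $D$, taken up to order and conjugate duality, and $\sigma$ is a supercuspidal representation of a group in the Witt tower of $H$. Each $\mathfrak s$ is therefore a product of symmetric powers of affine curves.

Kudla's theorem (\cite{Kud}; see \cite[Ch.~3, IV]{MVW} for all type I pairs) is the following. The first non-zero lift $\sigma'$ of $\sigma$ to the Witt tower of $V$ is irreducible and supercuspidal. Suppose that $\pi'\otimes\pi$ is an irreducible quotient of $\omega_\C$ and that $\pi$ has support $[\tau_1,\dots,\tau_r;\sigma]$. Then $\pi'$ has support $[\tau_1',\dots,\tau'_{r'};\sigma']$. After a fixed twist, one of the lists $(\tau_i)$ and $(\tau'_i)$ is obtained from the other by adding characters of $D^\times$. Which list is longer, and which characters are added, depends only on $V$, $W$ and $\sigma$.

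We also use that \emph{the irreducible quotients of $\omega_\C$ separate its vectors}. Indeed, the unitary completion of $\omega_\C$ is a direct integral of irreducible representations of $\tG\times\tH$. As $\omega_\C$ has countable dimension, this decomposition is defined pointwise on $\omega_\C$ almost everywhere \cite{Ber}.

\begin{prop}\label{complex}
\textup{(1)} Let $R'$ be a $\C$-algebra. For every $z\in\Z_{R'}(G)$ there is $z'\in\Z_{R'}(H)$ with the same action on $\omega_{R'}$.

\textup{(2)} If $\Z_\C(H)$ acts faithfully on $\omega_\C$, then $I_\C=0$.
\end{prop}

\begin{proof}
(1) Let $\mathfrak s$ be a component for $H$ such that the summand $\omega^{\mathfrak s}_\C$ is non-zero. Kudla's theorem gives a component $\mathfrak s'$ for $G$ and a morphism $\iota$, either from $\mathfrak s$ to $\mathfrak s'$ or from $\mathfrak s'$ to $\mathfrak s$. The graph of $\iota$ contains the supports of all irreducible quotients of $\omega_\C^{\mathfrak s}$.

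The morphism $\iota$ adds fixed points to a multiset. It is a closed immersion, because power sums generate the coordinate ring of a symmetric power in characteristic zero. Let $\kappa:\C[\mathfrak s']\to\C[\mathfrak s]$ be $\iota^*$ in the first case, and a linear section of $\iota^*$ in the second. For $z\in\Z_\C(G)$, the elements $z$ and $\kappa(z|_{\mathfrak s'})$ agree on all irreducible quotients of $\omega^{\mathfrak s}_\C$, hence on $\omega^{\mathfrak s}_\C$. Now extend scalars to $R'$ and take the product over $\mathfrak s$.

(2) The supports of the irreducible $\tH$-quotients of $\omega_\C$ are Zariski dense in every $\mathfrak s$. Otherwise a non-zero element of $\C[\mathfrak s]$ would annihilate them all, and hence annihilate $\omega_\C$. By generic irreducibility, any $f\in I_\C$ annihilates the representations induced from a dense set of supercuspidal pairs. Its action depends algebraically on the pair, so it annihilates all such induced representations. Thus $f$ annihilates every irreducible representation, and $f=0$.
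\end{proof}

\subsection{Descent to flat algebras}
Let $R$ be a flat $\A$-algebra, so that $R$ embeds in $R'=R\otimes_\A\C$. Let $z\in\Z_R(G)$, and choose $z'\in\Z_{R'}(H)$ by Proposition~\ref{complex}. For $f\in\HH_R$, the operator $\omega(z'f)=z\,\omega(f)$ maps $\omega_\A$ into $\omega_R$. In other words,
\begin{equation}\label{key}
\text{the image of $z'f$ in $\HH_{R'/R}$ lies in $I_{R'/R}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a). Theorem~\ref{faithful} gives (b). Together with \eqref{key}, it also shows that $z'e_K\in\HH_R$ for all $K$, so $z'\in\Z_R(H)$. As $\Z_R(H)$ acts faithfully by (b), the map $z\mapsto z'$ is a theta homomorphism. This proves (c), which contains (d).

Each of (b) and (d) implies $I_\C=0$, the latter by Proposition~\ref{complex}(2). This gives (a) by Proposition~\ref{converse}. The last assertions are Lemmas~\ref{numerics} and~\ref{witt}.
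\end{proof}

\begin{proof}[Proof of Theorem~\ref{GG}]
The element $z'$ acts on $\Gamma_\varphi^{R'}$ by $[f]\mapsto[z'f]$. If $z''$ is another choice, then $(z'-z'')f\in I_{R'}$, so $[z'f]=[z''f]$ by Proposition~\ref{vanish}. For $f\in\HH_R$, the same proposition and \eqref{key} show that $[z'f]$ takes values in $R$. Independence of the choice makes the resulting map a ring homomorphism.
\end{proof}

\section{The commutant over an arbitrary ring}

In this section we prove Theorem~\ref{commutant}. We drop the ring $R$ from the notation. Once the first isomorphism is known, a $(G\times H)$-endomorphism of $\omega$ acts on each $\omega^K$ by a unique element of $e_K\HH e_K$. These elements are central and compatible as $K$ shrinks, so they define an element of $\Z(H)$. This gives the second isomorphism, and with it the theta homomorphism.

\subsection{Type II pairs}\label{sec:II}
Suppose $m<n$. For $0\le r\le m$, let $X_r\subset M_{n,m}(D)$ be the set of matrices of rank $r$. Write a matrix as $(a,b)$, where $a$ consists of the first $r$ rows. Define elements of $G$ by
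$$u(l)(a,b)=(a,b+la)\quad(l\in M_{n-r,r}(D)),\qquad t(a,b)=(a,\varpi^{-1}b).$$
For an $\oo$-lattice $L\subset M_{n-r,r}(D)$, consider the following conditions on a vector $\phi$ in a $G$-module:
\begin{equation}\label{rel}
u(l)\phi=\phi\quad(l\in L),\qquad t^k\phi=\sum_{l\in\varpi^{-k}L/L}u(l)\phi\quad(k\ge0).
\end{equation}
They are preserved by $G$-maps. They hold for the functions
$$\phi_{\kappa,L}(a,b)=\kappa(a)\,1_{La}(b)\in C_c^\infty(X_r),$$
where $\kappa$ is a locally constant compactly supported function on the rank $r$ matrices in $M_{r,m}(D)$. The matrices $(a,la)$ with $a$ of rank $r$ form an $H$-stable open subset of $X_r$, with coordinates $a$ and $l$. Its $G$-translates cover $X_r$. Hence the $\phi_{\kappa,L}$ with $\kappa$ right $K$-invariant generate $C_c^\infty(X_r)^K$ under $G$.

\begin{lemma}\label{shape}
Let $\phi\in\omega$ satisfy \eqref{rel}. If $r<m$ then $\phi=0$. If $r=m$ then $\phi=\phi_{\kappa,L}$ for some $\kappa\in C_c^\infty(H)$.
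\end{lemma}

\begin{proof}
The second condition expresses $\phi(a,b)$ as a sum of values $\phi(a,b')$ with $b'\in\varpi^{-k}(b-La)$. If $b\notin La$, these points leave the support of $\phi$ for large $k$, so $\phi(a,b)=0$. With the first condition this gives $\phi(a,b)=\phi(a,0)1_{La}(b)$. If $a$ has rank less than $m$, then $La$ has empty interior, because $r<n$. Local constancy then forces $\phi(a,0)=0$.
\end{proof}

Let $T\in\End_G(\omega^K)$. Take $r=m$ and a lattice $L$ with $LK=L$, and put $\phi_0=\phi_{1_K,L}$. Translating $\phi_0$ by $\mathrm{diag}(g,1)$, by $t$ and by the $u(l)$ shows that it generates $C_c^\infty(X_m)^K$.

By the lemma, $T\phi_0=\phi_{\kappa,L}$. The function $\kappa$ is $K$-bi-invariant, because $\phi_0$ is fixed by $\mathrm{diag}(K,1)\subset G$. The map $\kappa\mapsto\phi_{\kappa,L}$ is injective and commutes with right translation. So there is a unique $f\in e_K\HH e_K$ with $T\phi_0=\omega(f)\phi_0$.

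The endomorphism $T'=T-\omega(f)$ vanishes on $C_c^\infty(X_m)^K$. Suppose that it vanishes on the functions supported in rank greater than $r$, for some $r<m$. It then induces a $G$-map $C_c^\infty(X_r)^K\to\omega$. By the lemma this map kills all the generators $\phi_{\kappa,L}$. Descending induction gives $T'=0$, which proves the first isomorphism of Theorem~\ref{commutant}.

Now let $m=n$ and $z\in\Z(G)$. Let $z^\vee$ be the image of $z$ under $g\mapsto g^{-1}$. For a $K$-bi-invariant function $\phi$ on $G$ we have $(ze_K)*\phi=\phi*(ze_K)$, since $\phi$ is a locally finite sum of elements of $e_K\HH e_K$. Restriction from $\omega$ to functions on $G$ is injective. So $z\otimes1$ and $1\otimes z^\vee$ agree on $\omega$. As $\omega$ contains the regular representation, $z\mapsto z^\vee$ is a theta homomorphism.

\begin{rem}
The isomorphisms of Theorem~\ref{commutant} can fail for $m=n$. Take $m=n=1$, $D=F$, $K=1+\varpi\oo$, and a ring $R\ne0$ in which $q=1$. For $x\neq 0$ put $T\phi(x)=\sum\phi(y)$, summed over $y\in F^\times/K$ with $|y|\ge|x|$. This defines a $G$-endomorphism of $\omega^K$. It sends $1_K$ to $1_\oo$, so it is not a Hecke operator.
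\end{rem}

\subsection{The stable range}
We adapt the argument used by Howe and Li for unitary representations \cite{Li}. Write $V=X\oplus V_0\oplus X'$, with $X$ and $X'$ dual isotropic subspaces of dimension $m$. Let $\omega_0$ and $\rho_0$ be the Weil and Heisenberg representations for $(V_0,W)$. Let $N$ be the unipotent radical of the stabilizer of $X'$, and let $N_0$ be the kernel of the surjection $N\to\Hom_D(X,V_0)$.

In the mixed model \cite[Ch.~2]{MVW} we have $\omega=C_c^\infty(\Hom_D(W,X),\omega_0)$. Up to units,
$$(h\phi)(y)=\omega_0(h)\phi(yh)\quad(h\in H),\qquad(a\phi)(y)=\phi(a^{-1}y)\quad(a\in\GL(X)).$$
The group $N$ acts on each value $\phi(y)$ separately. An element above $u\in\Hom_D(X,V_0)$ acts by a unit multiple of $\rho_0(uy)$. The subgroup $N_0$ acts by a character $\chi_y$, and $\chi_y=\chi_{y'}$ if and only if $yy^*=y'y'^*$.

Fix a bijective $y$. Then $\chi_{y'}=\chi_y$ exactly when $y'\in yH$. Since $1-\zeta$ is a unit for every $p$-power root of unity $\zeta\ne1$, taking $(N_0,\chi_y)$-coinvariants amounts to restricting to $yH$. So the map $\phi\mapsto(h\mapsto(h\phi)(y))$ induces an isomorphism
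$$(\omega^K)_{N_0,\chi_y}\simeq\HH e_K\otimes\omega_0.$$
On the right, $e_K\HH e_K$ acts on the first factor through right translation. The group $N$ acts on the second factor through all the Heisenberg operators. For $h\in H$, the element $yhy^{-1}\in\GL(X)$ acts by left translation by $h$, tensored with an invertible operator on $\omega_0$.

Let $T\in\End_G(\omega^K)$. It induces an endomorphism of $\HH e_K\otimes\omega_0$ that commutes with $\rho_0$. Such an endomorphism has the form $T_1\otimes1$. To see this, let $v_0$ be the characteristic function of a lattice in a Schr\"odinger model of $\omega_0$. The submodule $\HH e_K\otimes v_0$ consists of the vectors fixed by the translations by that lattice and by the characters trivial on it, and it generates the whole module under $\rho_0$.

As $T$ commutes with $yHy^{-1}$, the map $T_1$ commutes with left translations. It is therefore the action of a unique $f\in e_K\HH e_K$. Every function in the image of $T-\omega(f)$ then vanishes at $y$. This image is stable under $\GL(X)$, so these functions vanish at all bijective maps. Those are dense, so $T=\omega(f)$. This completes the proof of Theorem~\ref{commutant}.

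\section{Finiteness}

In this section we prove Theorem~\ref{finite}. For odd $p$, Trias obtained a finite generation result of the following kind from the lattice model \cite[App.~A]{Tri2}.

\begin{lemma}\label{fg}
For any type I pair and any $K$, the $\A[\tG]$-module $\omega_\A^K$ is finitely generated.
\end{lemma}

\begin{proof}
Fix sup norms on $\WW$ and $\h$, and a small lattice $L$. Let $\omega_r$ be the sum of the modules $\rho(x)\omega_\A^L$ with $|x|\le r$. By \eqref{decomp} the $\omega_r$ are finitely generated over $\A$ and exhaust $\omega_\A$.

By \eqref{conj} there is $c>0$ with the following property. If $|x|\ge1$ and $y\in\h$ satisfies $|y|\le c/|x|$, then $\exp y$ lies in $K$ and acts on $\rho(x)\omega_\A^L$ by $\psi(\tr(y\mu(x)))$. Hence there is a constant $C$ such that, for $|x|\ge1$, we have $e_K\rho(x)\omega_\A^L=0$ unless $|\mu(x)|\le C|x|$.

If $\mu(x)=0$, the image of $x$ is isotropic, so some $g\in G$ satisfies $gx=\varpi x$. By compactness of the unit sphere, there is a finite set $\Sigma\subset\tG$ such that every large $x$ with $|\mu(x)|\le C|x|$ satisfies $|gx|\le|x|/q$ for some $g\in\Sigma$. Choose $r_1$ with $\Sigma\,\omega_\A^L\subset\omega_{r_1}$. For such $x$ and $g$, with $|x|\ge qr_1$,
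$$g\,e_K\rho(x)\omega_\A^L\subset e_K\rho(gx)\,\omega_{r_1}\subset e_K\omega_{|x|/q}.$$
By induction on $|x|$, a single $e_K\omega_r$ generates $\omega_\A^K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
In type I let $M=\omega_R^K$, twisted by the genuine character so that it is a $G$-module. In type II we may assume $m<n$, and we let $M=C_c^\infty(X_m,R)^K$. By Lemma~\ref{fg} and \S\ref{sec:II}, the module $M$ is finitely generated over $G$, hence over the identity component $G^0$. Moreover $\Z_R(H)e_K$ embeds in $\End_G(M)$ as a $\Z_R(G)$-module.

By \cite[Th.~1.2]{DHKM}, the image $B$ of $\Z_R(G^0)$ in $\End_R(M)$ is a finitely generated $R$-algebra, and $M$ is admissible over $B$. So $\End_{G^0}(M)$ is a finite $B$-module. The $G/G^0$-invariants in $\Z_R(G^0)$ define elements of $\Z_R(G)$; let $B_0\subset B$ be their image. Then $B$ is integral over $B_0$, hence finite over it, and $B_0$ is noetherian by the Artin--Tate lemma. So the submodule $\Z_R(H)e_K$ of $\End_{G^0}(M)$ is finite over $B_0$.
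\end{proof}

\section{Consequences for the modular theta correspondence}

\subsection{Congruences}
The definition of a theta homomorphism gives the following at once.

\begin{corollary}
Suppose that $\theta_R^\#$ exists, and let $\Bbbk$ be a field over $R$. Let $\Theta\otimes\pi$ be a quotient of $\omega_\Bbbk$, where $\Z_R(H)$ acts on $\pi\ne0$ by a character $\eta$. Then $\Z_R(G)$ acts on all of $\Theta$ by $\eta\circ\theta_R^\#$.
\end{corollary}

Take for instance $R=\overline\ZZ_\ell$, for any $\ell\ne p$, and a pair satisfying (a). If two integral irreducible $\ell$-adic representations of $H$ have congruent characters of $\Z_R(H)$, then their theta lifts have congruent characters of $\Z_R(G)$. The example below shows that lifting can also create new congruences.

\subsection{Proof of Theorem~\ref{counter}}
Let $\Bbbk=\overline{\mathbb F}_\ell$. The pair is in the stable range, so Theorem~\ref{commutant} applies. After twisting by genuine characters, $\omega_\Bbbk=C_c^\infty(W^2,\Bbbk)$ is a representation of $G\times H$ on which $H$ acts by translation. The compact group $H$ has pro-order $2(q+1)p^\infty$, which is prime to $\ell$. So the constant function $1$ on $H$ is an element of $\Z_\A(H)$ that separates $1$ from $\det$ over $\Bbbk$.

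Let $\omega^1$ and $\omega^{\det}$ be the corresponding isotypic summands of $\omega_\Bbbk$. The ring $\Z_\Bbbk(G)$ acts on them through $\theta_\Bbbk^\#$, by characters $\eta_1$ and $\eta_{\det}$. It is enough to prove that $\eta_1=\eta_{\det}$. For then, if $R$ maps to $\Bbbk$, the constant function cannot lie in the image of $\theta^\#_R$.

\emph{The character $\eta_1$.} Let $I(t_1,t_2)$ be the normalized unramified principal series whose inducing characters take the values $t_1,t_2$ at $\varpi$. Over $\Bbbk(X_1,X_2)$, the Weyl conjugates of $X=(X_1,X_2)$ are distinct. By the geometric lemma and Frobenius reciprocity, $I(X)$ has only scalar endomorphisms and admits a non-zero map to each $I(wX)$. So $z\in\Z_\Bbbk(G)$ acts on $I(X)$ by a Weyl-invariant scalar $P_z(X)$. This is a Laurent polynomial, because $z$ preserves the submodule of functions with values in $\Bbbk[X_1^{\pm1},X_2^{\pm1}]$. By specialization, $z$ acts on $I(t_1,t_2)$ by $P_z(t_1,t_2)$.

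Let $\chi_W$ be the unramified quadratic character of $F^\times$. The Siegel Levi subgroup acts on the functional $\phi\mapsto\phi(0)$ by $\chi_W(\det a)|\det a|$. Hence $\phi\mapsto(g\mapsto(g\phi)(0))$ is a non-zero map $\omega^1\to I(-q,-1)$. Since $q^2=-1$ in $\Bbbk$, we have $(-q,-1)=(q^{-1},q^{-2})$, which is Weyl conjugate to $(q^2,q)$. Now $I(q^2,q)$ is the space of smooth functions on the flag variety. So $\Z_\Bbbk(G)$ acts by $\eta_1$ on its Steinberg quotient $\mathrm{St}$, and also on $\mathrm{St}^\vee\subset I(q^{-2},q^{-1})$.

\emph{The finite group.} Let $J=\Sp_4(\oo)$, and let $J_1$ be the kernel of $J\to\Sp_4(\mathbb F_q)$. By \cite{FS}, the Brauer tree of the principal $\ell$-block of $\Sp_4(\mathbb F_q)$ is a line with consecutive vertices
$$1,\qquad\theta_9,\qquad\mathrm{st},\qquad\chi_{\mathrm{exc}},\qquad\theta_{10}.$$
Here $\mathrm{st}$ is the Steinberg character, the exceptional characters $\chi_{\mathrm{exc}}$ are cuspidal of degree $(q^2-1)^2$, and $\theta_{10}$ is the cuspidal unipotent character. Let $\sigma$ and $\tau$ be the simple modules labelling the last two edges. Both are cuspidal, and $\tau$ is the reduction of $\theta_{10}$. The module $\sigma$ is self-dual, since its Brauer character is $\mathrm{st}-\theta_9+1$. The two edges are adjacent, so there is a non-split extension $M$ of $\sigma$ by $\tau$.

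For $g\notin J$, the image of $J\cap gJ_1g^{-1}$ in $\Sp_4(\mathbb F_q)$ contains the unipotent radical of a proper parabolic subgroup. As $M$ is cuspidal, Mackey's formula gives $(\ind_J^GM)^{J_1}=M$. Thus $\End_G(\ind_J^GM)=\End_J(M)=\Bbbk$. So $\Z_\Bbbk(G)$ acts by a single character $\eta$ on $\ind_J^G\sigma$ and on $\ind_J^G\tau$.

\emph{Conclusion.} The module $\mathrm{St}^{J_1}$ is a reduction of $\mathrm{st}$. It has length two, and $\sigma$ is one of its factors. So $\sigma$ embeds in it or in its dual. This gives a non-zero map from $\ind_J^G\sigma$ to $\mathrm{St}$ or to $\mathrm{St}^\vee$, and hence $\eta=\eta_1$.

Let $\oo_W\subset W$ be the ring of integers of the quadratic extension. For a suitable choice of the lattice defining $J$, the functions on $(\oo_W/\varpi)^2$ form a $(J\times H)$-submodule of $\omega$. It is the Weil representation of the finite pair $(\Sp_4,\mathrm O_2^-)$, whose $\det$-isotypic part in characteristic zero is $\theta_{10}$ \cite{HPS}. So $\tau$ embeds in $\omega^{\det}$, and hence $\eta=\eta_{\det}$. \qed

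\appendix

\section{Whittaker integrals of compactly supported functions}

We keep the notation of Section~\ref{sec:ann}, but the Weil representation plays no role here. The next result is modelled on theorems of M\oe glin \cite{Moe} and of Gomez, Gourevitch and Sahi \cite{GGS}, by which the maximal Whittaker orbits of a complex cuspidal representation are distinguished. The idea of deforming the grading comes from \cite{GGS}. Here compact support takes the place of cuspidality, and the coefficients are arbitrary.

\begin{prop}\label{app}
Suppose that $W$ is not a hyperbolic quadratic plane. Let $E$ be an $\A$-module, and let $I\subset\HH_E$ be a non-zero submodule stable under left and right translation. Then there are a distinguished nilpotent $\varphi\in\h$, an $\mathfrak{sl}_2$-triple containing it, and $f\in I$ such that $\int_{N_\varphi}f\psi_\varphi\ne0$.
\end{prop}

\subsection{Gradings and slices}
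A \emph{grading} $S$ is a decomposition $W=\bigoplus_{a\in\mathbb R}W_a$ into $D$-subspaces, with $W_a\perp W_b$ unless $a+b=0$. It induces a grading of $\h$. We write $\h_{S=a}$, $\h_{S>a}$ and $\h_{S\ge a}$ for the corresponding sums of graded pieces. Real linear combinations of commuting gradings are gradings.

A non-trivial grading of $W$ is non-trivial on $\h$. Indeed, $\h$ is the space of $\epsilon$-hermitian forms on $W$. Suppose that all of them have degree zero and that $W_a\ne0$ for some $a\ne0$. Then $W=W_a\oplus W_{-a}$, and $W_a$ carries no non-zero $\epsilon$-hermitian form. This happens only for the hyperbolic quadratic plane.

Put $N_S=\exp(\h_{S>1})$. For $\xi\in\h_{S\ge-2}$, the function $\psi_\xi(\exp y)=\psi(\tr(\xi y))$ is a character of $N_S$, because commutators have degree greater than $2$. Call $(S,\xi)$ \emph{active} if $\int_{N_S}f\psi_\xi\ne0$ for some $f\in I$. Its \emph{leading term} is the component of $\xi$ of degree $-2$, which is nilpotent. We note three facts.
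\begin{enumerate}
\item[(i)] The trivial grading with $\xi=0$ is active.
\item[(ii)] For fixed $S$, the set of active $\xi$ is stable under conjugation by $\exp(\h_{S>0})$.
\item[(iii)] This set is open in $\h_{S\ge-2}$, because each $f$ has compact support.
\end{enumerate}

Choose an active pair $(S,\xi_0)$ whose leading term $\varphi$ has an orbit of largest possible dimension. By the graded Jacobson--Morozov theorem there is a triple $(\varphi^+,s,\varphi)$ of $S$-degrees $2,0,-2$. Let $S_0$ be the grading by the eigenvalues of $s$; it commutes with $S$. Let $\mathfrak c$ be the centralizer of $\varphi^+$ in $\h$, so that $\h=[\h,\varphi]\oplus\mathfrak c$.

We use the following property of the Slodowy slice: \emph{if $0\ne\eta\in\mathfrak c$ and $\varphi+\eta$ is nilpotent, its orbit has larger dimension than that of $\varphi$.} Indeed, over $\overline F$ the contracting action of $\mathbb G_m$ on $\varphi+\mathfrak c$ preserves nilpotent orbits. So $\varphi$ lies in the closure of the orbit of $\varphi+\eta$. The two orbits differ, because by transversality $\varphi$ is isolated in the intersection of its orbit with the slice.

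\subsection{Deforming the grading}
Let $Z$ be a grading for which the whole triple has degree zero, and put $S_t=S_0+tZ$ for $t\in\mathbb R$. Let $\mathcal T$ be the set of $t$ such that $(S_t,\xi)$ is active for some $\xi\in\varphi+\h_{S_t>-2}$.

\begin{lemma}\label{deform}
If $\mathcal T$ is non-empty, then $Z$ is trivial.
\end{lemma}

\begin{proof}
First, for $t\in\mathcal T$ we may take $\xi\in\varphi+\mathfrak c_{S_t>-2}$. To see this, let $a>-2$ be the least degree in which the component of $\xi$ does not lie in $\mathfrak c$. Write the part of that component in $[\h,\varphi]$ as $[\varphi,y]$, with $y$ of degree $a+2>0$. Conjugation by $\exp y$ removes this part and otherwise changes only higher degrees. By (ii) the pair stays active, and the process ends after finitely many steps.

Next, for $t'$ close enough to $t$ and $a\in\{1,-2\}$, we have
\begin{equation}\label{near}
\h_{S_t>a}\subset\h_{S_{t'}>a}\subset\h_{S_t\ge a}.
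\end{equation}

\emph{The set $\mathcal T$ is open.} Let $t\in\mathcal T$, with corresponding $\xi$ and $f$, and let $t'$ be close to $t$. Apply Fourier inversion to $f\circ\exp$ on the vector space $\h_{S_{t'}>1}$. It expresses $\int_{N_{S_t}}f\psi_\xi$ as a finite $\A$-linear combination of integrals $\int_{N_{S_{t'}}}f\psi_{\xi'}$ with $\xi'\in\xi+\h_{S_t\ge-1}$. One of these is non-zero. By \eqref{near} we have $\xi'\in\varphi+\h_{S_{t'}>-2}$, so $t'\in\mathcal T$.

\emph{If $t$ lies in the closure of $\mathcal T$, then $\mathfrak c_{S_t=-2}=0$ and $t\in\mathcal T$.} Take $t'\in\mathcal T$ close to $t$, and an active pair $(S_{t'},\xi)$ with $\xi\in\varphi+\mathfrak c_{S_{t'}>-2}$. By \eqref{near} we have $\xi\in\varphi+\mathfrak c_{S_t\ge-2}$ and $N_{S_t}\subset N_{S_{t'}}$. Integrating first over the cosets of $N_{S_t}$ shows that $(S_t,\xi)$ is active.

Suppose $\mathfrak c_{S_t=-2}\ne0$. By (iii) we can perturb $\xi$ so that it stays active and has leading term $\varphi+\eta$ with $0\ne\eta\in\mathfrak c$. This contradicts the choice of $\varphi$. So $\mathfrak c_{S_t=-2}=0$, and then $t\in\mathcal T$.

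By connectedness $\mathcal T=\mathbb R$, and $\mathfrak c_{S_t=-2}=0$ for every $t$. A simultaneous eigenvector in $\mathfrak c$ of non-zero $Z$-degree would have $S_t$-degree $-2$ for some $t$. So $Z$ is trivial on $\mathfrak c$. As $\mathfrak c$ generates $\h$ under $\operatorname{ad}\varphi$, the grading $Z$ is trivial on $\h$, and hence on $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{app}]
For $Z=S-S_0$ we have $1\in\mathcal T$, so $S=S_0$ by Lemma~\ref{deform}. This grading is integral. Hence $N_S=N_\varphi$ and $\psi_{\xi_0}=\psi_\varphi$, which gives the required non-zero integral.

Now let $Z$ be the grading defined by any $F$-cocharacter of the centralizer of the triple. Then $0\in\mathcal T$, so $Z$ is trivial. The centralizer of the triple is a Levi factor of the centralizer of $\varphi$. Hence $\varphi$ is distinguished.
\end{proof}

\end{document}
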